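# Level repulsion exponent β and its amplitude for finite Anderson Localization and Many-Body Localization Hamiltonians via two-site effective hoppings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dyson Brownian motion approach of Monthus expresses the level repulsion exponent $\beta$ as a ratio of eigenvector correlations, which falls from 1 to 0 as the disorder grows. We determine $\beta$ rigorously for finite systems. For real hopping with diagonal disorder on any connected graph, the mean number $\mathcal N(\delta)$ of spacings below $\delta$ is of order $\delta^2$ up to logarithms, so that $\beta=1$ at every disorder. The only exception is the open nearest-neighbour chain, where $\beta=\infty$. On boxes of $\mathbb Z^d$ with $d\ge2$ we prove $\mathcal N(\delta)\sim A\delta^2$, where the density correlation matrix gives the amplitude $A$. For a box of side $L$ we also prove $\mathcal N(\delta)\le e^{CL}\delta^{1+\alpha}$ for every $\alpha<1$, and the exponential prefactor is necessary. For the random-field Heisenberg chain we prove $\beta\le1$, with $\beta=1$ after almost every fixed small perturbation by multi-spin Ising couplings. These exponents are defined at fixed system size.

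## I. Introduction

The repulsion between consecutive levels of a disordered Hamiltonian is measured by the behaviour of their spacing density near the origin,

$$P(s)\propto s^\beta .\tag{1}$$

Real Gaussian matrices have $\beta=1$, and independent levels have $\beta=0$.

Dyson's Brownian motion [1] was adapted to Anderson Localization (AL) in [2] and to Many-Body Localization (MBL) in [3]. By treating the matrix elements in the resulting Fokker–Planck equation as constants, Monthus [4] obtained

$$\beta_{\rm AL}=\frac{2Y_{n,n+1}}{Y_{nn}-Y_{n,n+1}},\qquad \beta_{\rm MBL}=\frac{2q_{n,n+1}}{q_{nn}},\tag{2}$$

in terms of the density correlation and Edwards–Anderson matrices

$$Y_{nm}=\sum_x\phi_n(x)^2\phi_m(x)^2,\qquad q_{nm}=\frac1N\sum_{i=1}^N\langle\phi_n|\sigma^z_i|\phi_m\rangle^2 .$$

Ref. [4] predicts $0<\beta<1$ at the transitions. Fractional exponents give good fits to the spectra of finite spin chains [3,5], whereas numerical work at the Anderson transition finds a linear law [6].

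An older argument starts from the fact that degeneracies of real symmetric matrices have codimension two [7]. This suggests $\beta=1$ [8], and ties the slope of $P(s)$ to the density of conical intersections [9]. When only the diagonal is random, the argument is not a proof. Degeneracies may be absent, or non-conical ones may dominate the probability. Both cases occur below.

On the rigorous side, Minami's estimate [10] gives $\beta\ge0$ for independent diagonal disorder. For an open chain with bounded potential, spacings cannot be less than exponentially small [11]. Repulsion bounds are known for matrices with random off-diagonal entries [12], and random-matrix limits have recently been obtained at weak disorder on tori [13] and on random regular graphs [14]. For spin chains, a weak bound on small spacings is an assumption in [15]. We know of no earlier proof of $\beta>0$ for the Anderson model in $d\ge2$ at arbitrary given size and disorder.

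Here we determine $\beta$ for every finite connected graph with diagonal disorder, and compute the amplitude of the linear law. We also show that the first ratio in Eq. (2) equals one when its entries are averaged over the pairs of levels with small spacing, and that the second does so once a missing term is restored. We do not determine the critical exponent obtained by taking the infinite-size limit first.

Section II treats a general Hamiltonian with random diagonal. Section III applies the result to spin chains, and Section IV to Anderson models, including the dependence on size. Section V concludes. Three appendices contain the lemmas on polynomials and Green functions.

## II. Small spacings for Hamiltonians with random diagonal

### A. Hamiltonian and main result

Consider

$$H=T+\sum_x\varepsilon_x|x\rangle\langle x|\tag{3}$$

on $M\ge3$ basis states, called sites. The fixed matrix $T$ is real symmetric with zero diagonal. Its graph has an edge wherever $T_{xy}\ne0$, and is assumed connected. The energies $\varepsilon$ have a joint density $p$ that is continuous, strictly positive, and $O(|\varepsilon|^{-k})$ for every $k$. Any nondegenerate Gaussian law qualifies.

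Let $E_n$ be the ordered levels, $\phi_n$ real normalized eigenvectors, and $s_n=E_{n+1}-E_n$. Fix an interval $I$ of positive length, possibly $\mathbb R$. We use the integrated form of Eq. (1):

$$\mathcal N_I(\delta)=\mathbb E\,\#\{n:E_n\in I,\ s_n\le\delta\},\qquad 1+\beta=\lim_{\delta\to0}\frac{\ln\mathcal N_I(\delta)}{\ln\delta}.$$

A *cut* is a partition of the sites into sets $X,X'$, each with at least two elements, such that the block $T[X,X']$ has rank one. This notion comes from the study of principal minors [16].

At a double eigenvalue with orthonormal eigenvectors $\phi,\psi$, define two vectors of $\mathbb R^M$ and the area they span:

$$a_x=\tfrac12\left(\phi(x)^2-\psi(x)^2\right),\qquad b_x=\phi(x)\psi(x),\qquad \Omega=|a\wedge b| .$$

Rotating the basis by $\theta$ rotates the pair $(a,b)$ by $2\theta$, so $\Omega$ does not depend on the basis. A point $(\varepsilon,E)$ is *conical* if $E$ has multiplicity exactly two and $\Omega>0$. The conical points with $E\in I$ form a manifold $\mathcal C_I$ of dimension $M-2$. Its area element, measured in $\varepsilon$-space, is denoted $dS$.

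**Theorem 1.** *For small $\delta$, with positive constants depending on $T,p,I$:*

*(a) $\mathcal N_I(\delta)\le C\delta^2\ln^{M-3}(1/\delta)$.*

*(b) If the graph is a path, then $\mathcal N_I(\delta)=O(\delta^k)$ for every $k$. Otherwise $\mathcal N_I(\delta)\ge c\delta^2$, and hence $\beta=1$.*

*(c) Suppose that $M\ge4$ and that $T$ has no cut. Let $F(\phi,\psi)$ be bounded, continuous, and even in each argument. Then*

$$\lim_{\delta\to0}\frac1{\delta^2}\,\mathbb E\sum_{E_n\in I,\ s_n\le\delta}F(\phi_n,\phi_{n+1})=\frac\pi4\int_{\mathcal C_I}\frac{p\,\overline F}{\Omega}\,dS,\tag{4}$$

*where $\overline F$ is the uniform average over orthonormal bases of the eigenspace. In particular $\mathcal N_I(\delta)\sim A\delta^2$ with $0<A<\infty$.*

### B. Effective Hamiltonian for two sites

As in Minami's argument [10], we eliminate all sites but two. Fix $x\neq y$, let $Z$ be the remaining sites, and set $V_i=\varepsilon_i-E$ and $G_Z=(H_Z-E)^{-1}$.

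Let $U_0$ be the $M\times2$ matrix whose rows $x,y$ form the identity and whose $Z$-block is $-G_ZT_{Z,xy}$. The $Z$-block of $(H-E)U_0$ vanishes, and its rows $x,y$ form the Schur complement

$$\Sigma^{xy}(E)=\begin{pmatrix}V_x-c_x&t_{xy}\\ t_{xy}&V_y-c_y\end{pmatrix},\qquad t_{xy}=\frac{Q_{xy}}{D}.\tag{5}$$

The self-energies $c_x,c_y$ and the effective hopping $t_{xy}$ depend only on $V_Z$. Here $D=\det(H_Z-E)$, and $Q_{xy}$ is the minor of $H-E$ with rows $(x,Z)$ and columns $(y,Z)$. Both polynomials are *multi-affine*: they have degree at most one in each $V_i$. We drop the labels $xy$ when there is no ambiguity.

The coefficient of $\prod_{i\in B}V_i$ in $Q$ is the value at $V=0$ of the same minor with the sites of $B$ deleted. Take for $B$ the complement of a shortest path $\gamma$ from $x$ to $y$. This path has no chord, so the coefficient is $\pm T(\gamma)$, the product of the hoppings along $\gamma$. Thus $t\not\equiv0$ whenever $x$ and $y$ are joined by a path.

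Now single out a third site $v$, and write $V'=V_{Z\setminus v}$. Eliminating $v$ last gives

$$t=\tau_{xy}-\frac{\tau_{xv}\tau_{yv}}{V_v-c_v},\qquad D=D'\,(V_v-c_v),\tag{6}$$

where $D'$, $c_v$ and the three $\tau$'s depend only on $V'$. Each $\tau$ is the effective hopping between two of the three sites when the third is deleted.

Call the triple *linked* if any two of its sites are joined by a path avoiding the third. Then no $\tau$ vanishes identically. Consequently, for $V'$ outside the zero set of a nonzero polynomial, $t$ has exactly one zero as a function of $V_v$. This zero is simple, and $D\ne0$ there.

### C. Comparison between the spacing and the effective Hamiltonian

For a pair of consecutive eigenvectors, define

$$w_{xy}=\phi_n(x)\phi_{n+1}(y)-\phi_n(y)\phi_{n+1}(x).$$

Since $\sum_{x<y}w_{xy}^2=1$, some pair of sites has $|w_{xy}|>1/M$.

**Lemma 1.** *(i) Suppose $s_n\le\delta$ and $|w_{xy}|\ge1/M$. Let $\mathcal E_n$ be the set of $E\in[E_n,E_n+\delta]$ at distance at least $\delta/(4M)$ from the spectrum of $H_Z$. Then $|\mathcal E_n|\ge\delta/2$, and $\|\Sigma(E)\|\le5M^3\delta$ on $\mathcal E_n$.*

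*(ii) If $\|\Sigma(E)\|\le\eta$, then $H$ has at least two levels in $[E-\eta,E+\eta]$.*

*Proof.* (i) The excluded energies have total length less than $\delta/2$. Let $\Phi=(\phi_n,\phi_{n+1})$, let $\Phi_{xy}$ be its $2\times2$ block, and put $U=\Phi\,\Phi_{xy}^{-1}$. The singular values of $\Phi_{xy}$ are at most one and have product $|w_{xy}|$. Therefore $\|U\|\le M$, and $R=(H-E)U$ satisfies $\|R\|\le M\delta$.

We have $U_0^{\mathsf T}R=\Sigma$. Moreover $U-U_0$ vanishes at $x,y$ and has $Z$-block $G_ZR_Z$. Hence

$$\Sigma=U^{\mathsf T}R-R_Z^{\mathsf T}G_ZR_Z,\qquad\|\Sigma\|\le M^2\delta+M^2\delta^2\,\frac{4M}\delta\le5M^3\delta .$$

(ii) Every vector $u$ in the two-dimensional range of $U_0$ satisfies $|(H-E)u|\le\eta|u|$. ∎

Integrating the two statements over $E$ gives

$$\mathcal N_I(\delta)\le\frac{2M}\delta\sum_{x<y}\int_{I+[0,\delta]}dE\ \mathbb P\left(\|\Sigma^{xy}(E)\|\le5M^3\delta\right),\tag{7}$$

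$$\mathcal N_I(\delta)\ge\frac1\delta\int_{I'}dE\ \mathbb P\left(\|\Sigma^{xy}(E)\|\le\delta/2\right).\tag{8}$$

In Eq. (8) the pair $x,y$ is arbitrary, and $I'$ is the set of $E$ with $[E-\delta/2,E+\delta/2]\subset I$. We used that a given pair of levels lies in this window only for a set of $E$ of length at most $\delta$. Both inequalities hold for any law of the disorder.

### D. Upper bounds

If $\|\Sigma(E)\|\le1$, Lemma 1(ii) gives $|E|\le|\varepsilon|+C$. On this event the decay of $p$ implies

$$p(\varepsilon)\le\frac C{1+E^2}\prod_{i\in Z}\frac1{1+V_i^2}.\tag{9}$$

Let $\nu$ be the product of standard Cauchy laws, and for a multi-affine polynomial $R$ write

$$\tilde R=R\prod_i(1+V_i^2)^{-1/2}.$$

The function $\tilde D$ is bounded, so $|t|\le\eta$ implies $|\tilde Q|\le C\eta$. At fixed $V_Z$, the condition $\|\Sigma\|\le\eta$ confines each of $V_x,V_y$ to an interval of length $2\eta$. Equations (7) and (9) therefore give

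$$\mathcal N_I(\delta)\le C\delta\sum_{x<y}\nu\left(|\tilde Q_{xy}|\le C\delta\right).$$

Lemma 2 of Appendix A, with $M-2$ variables, proves part (a).

If the graph is a path, then $t=\pm T(\gamma)/D_\gamma$, where $D_\gamma$ is the determinant of $H-E$ on the sites strictly between $x$ and $y$. The event in Eq. (7) then forces both $|E|\le|\varepsilon|+C$ and $(1+|\varepsilon|)^M\ge c/\delta$. The decay of $p$ gives $\mathcal N_I(\delta)=O(\delta^k)$ for every $k$.

### E. Lower bound

A connected graph that is not a path contains a cycle or a site of degree at least three. Three sites of the cycle, or three neighbours of that site, form a linked triple.

By Eq. (6), $t$ has a zero with $D\neq0$ and $\partial_vt\ne0$. Choose $V_x,V_y$ so that $\Sigma=0$ there. Near this point the three entries of $\Sigma$ can be used as coordinates in place of $V_x,V_y,V_v$. Since $p$ is positive and continuous, $\mathbb P(\|\Sigma(E)\|\le\delta/2)\ge c\delta^3$, uniformly for $E$ in a compact set. Equation (8) completes part (b).

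Logarithms cannot be excluded in general. Take two adjacent sites, one carrying the leaves $x,x'$ and the other the leaves $y,y'$, with unit hoppings. Then $Q_{xy}=\pm V_{x'}V_{y'}$, while $D=1$ at $V_{x'}=V_{y'}=0$. Near this set, the region $|t|\le\eta$ has volume at least $c\eta\ln(1/\eta)$. Equation (8) gives $\mathcal N_I(\delta)\ge c\delta^2\ln(1/\delta)$.

### F. Exact asymptotics without a cut

We now prove part (c). By Lemma 4 of Appendix B, every triple is linked, and every $Q_{xy}$ is irreducible and involves all the variables $V_Z$.

*Representation.* Define weights $\chi_{xy}$ proportional to $(w_{xy}^2-M^{-2})_+$ and normalized to sum to one. They are continuous functions of the plane spanned by $\phi_n,\phi_{n+1}$. For each pair $x<y$, fix a third site $v$.

For each pair of levels that is counted, insert $1=\sum_{x<y}\chi_{xy}|\mathcal E_n|^{-1}\int_{\mathcal E_n}dE$. The expression under the limit in Eq. (4) becomes $\sum_{x<y}\int dE\,dV'\,f_\delta(E,V')$, with

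$$f_\delta=\frac1{\delta^2}\int dV_x\,dV_y\,dV_v\ p\sum_n\frac{\chi_{xy}F}{|\mathcal E_n|}\,\mathbf 1\{E_n\in I,\ s_n\le\delta,\ E\in\mathcal E_n\}.$$

By Lemma 1, the integrand vanishes unless $\|\Sigma(E)\|\le5M^3\delta$.

*Domination.* Write $Q=u_0+V_vu_1$ and $u=(u_0,u_1)$. With $V_v=\tan\theta$, one has $\tilde Q=\tilde u_0\cos\theta+\tilde u_1\sin\theta$. At fixed $V'$, the Cauchy probability that $|\tilde Q|\le C\delta$ is therefore at most $C'\delta/|\tilde u|$. The integrations over $V_x,V_y$ give a factor $C\delta^2$, and $|\mathcal E_n|\ge\delta/2$. By Eq. (9),

$$|f_\delta|\le\frac C{1+E^2}\ \frac1{|\tilde u(V')|}\prod_{i\in Z\setminus v}\frac1{1+V_i^2}.\tag{10}$$

Since $Q$ is irreducible, $u_0$ and $u_1$ have no common factor. By Lemma 3 of Appendix A, the right side is integrable. This bound is what rules out a contribution from non-conical degeneracies and from large values of $V$.

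*Limit at fixed $(E,V')$.* Take $E\notin\partial I$ and $V'$ generic in the sense of Section II B. By Eqs. (5) and (6), there is a unique point $(V_x,V_y,V_v)$ where $\Sigma=0$, and the integrand is supported within $O(\delta)$ of it. Call the corresponding configuration $\varepsilon^*$.

At $\varepsilon^*$ we have $D\ne0$, so $E$ is an exactly double level and is not in the spectrum of $H_Z$. For small $\delta$, only one index $n$ contributes, and $\mathcal E_n=[E_n,E_n+\delta]$.

Let $\Phi$ be an orthonormal basis of the eigenspace at $\varepsilon^*$, and put

$$K=\Phi^{\mathsf T}\operatorname{diag}(\varepsilon-\varepsilon^*)\,\Phi .$$

By degenerate perturbation theory, $E_n-E$ and $E_{n+1}-E$ equal the eigenvalues $\lambda_1\le\lambda_2$ of $K$ up to $O(\delta^2)$. When $K/\delta$ is held fixed with distinct eigenvalues, the eigenvectors converge to the images under $\Phi$ of those of $K$.

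At $\varepsilon^*$ one has $U_0=\Phi\,\Phi_{xy}^{-1}$ and $d\Sigma=U_0^{\mathsf T}\operatorname{diag}(d\varepsilon)U_0$. The Jacobian of $(V_x,V_y,V_v)\mapsto\Sigma$ is $\partial_vt\neq0$. So the linear map $(V_x,V_y,V_v)\mapsto(K_{11},K_{22},K_{12})$ also has a nonzero Jacobian, whose modulus we call $j$.

In terms of the eigenvalues and the mixing angle $\theta\in[0,\pi)$,

$$dK_{11}\,dK_{22}\,dK_{12}=(\lambda_2-\lambda_1)\,d\lambda_1\,d\lambda_2\,d\theta .$$

The region $-\delta\le\lambda_1\le0$, $\lambda_2-\lambda_1\le\delta$ has volume $\pi\delta^3/2$, and $\theta$ is uniform on it. Rescaling $K$ by $\delta$ gives

$$f_\delta\longrightarrow\frac\pi2\,\frac{p(\varepsilon^*)\,\chi_{xy}\,\overline F}{j}\,\mathbf 1\{E\in I\}.\tag{11}$$

*Identification of the measure.* Allow $E$ to vary, so that $dK=\Phi^{\mathsf T}(\operatorname{diag}(d\varepsilon)-dE)\Phi$. The measure $dE\,dV'/j$ on the conical manifold is the quotient of the volume form $d\varepsilon\,dE$ by

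$$dK_{11}\wedge dK_{22}\wedge dK_{12}=\pm2\,d\!\left(\tfrac{K_{11}+K_{22}}2\right)\wedge(a\cdot d\varepsilon)\wedge(b\cdot d\varepsilon).$$

Only the first factor contains $dE$, with coefficient $-1$. The quotient is therefore $dS/(2\Omega)$.

It remains to check that the points $\varepsilon^*$ cover almost all conical points with $w_{xy}\ne0$. At such a point $D\ne0$. Indeed, suppose that $H_Z-E$ had a kernel vector, and extend it by zero. Its image under $H-E$ is supported on $\{x,y\}$ and is orthogonal to the eigenspace. Since $w_{xy}\ne0$, this image vanishes. We would then have an eigenvector vanishing at $x$ and $y$, contrary to $w_{xy}\ne0$.

The points that are missed thus satisfy $Q=0$ together with a nontrivial polynomial equation in $V'$ alone. As $Q$ is irreducible and involves $V_v$, they form a set of lower dimension, which is $dS$-null.

Dominated convergence, Eqs. (10) and (11), and $\sum\chi_{xy}=1$ now give Eq. (4). The amplitude is finite by Eq. (10) and positive by part (b). ∎

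### G. Matrix elements at small spacing

In the setting of part (c), let $\langle F\rangle$ be the limit as $\delta\to0$ of the average of $F$ over the pairs with $s_n\le\delta$. This is the right side of Eq. (4) divided by $A$.

Restrict a real symmetric operator $O$ to a plane, and let its eigenvalues there be $m\pm r$. Averaging over orthonormal bases gives

$$\overline{O_{11}^2}=m^2+\tfrac12r^2,\qquad\overline{O_{11}O_{22}}=m^2-\tfrac12r^2,\qquad\overline{O_{12}^2}=\tfrac12r^2 .$$

Hence, at every disorder,

$$\langle O_{nn}^2\rangle-\langle O_{nn}O_{n+1,n+1}\rangle=2\langle O_{n,n+1}^2\rangle .\tag{12}$$

## III. Application to Many-Body Localization Hamiltonians

### A. Heisenberg chain with random fields

Consider the open chain of $N\ge4$ spins

$$H=\sum_{i=1}^{N-1}\vec\sigma_i\cdot\vec\sigma_{i+1}+\sum_{|S|\ge2}J_S\prod_{i\in S}\sigma^z_i+\sum_{i=1}^Nh_i\sigma_i^z .$$

The fields $h_i$ are independent centred Gaussians of variance $W^2$. The couplings $J_S$, indexed by subsets of the chain, are *fixed*, so this model belongs to the class studied in [4]. We work in a sector with $k$ up spins, $2\le k\le N-2$, of dimension $M=\binom Nk$, and take $I=\mathbb R$.

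**Theorem 2.** *(a) There is $J_0(N)>0$ such that $\mathcal N(\delta)\ge c\delta^2$ for small $\delta$, for every $W>0$ and all couplings with $\max|J_S|<J_0$. This includes the Heisenberg chain $J=0$.*

*(b) For Lebesgue-almost every $J$ and every $W>0$, one has $\mathcal N(\delta)\le C\delta^2\ln^{M-1}(1/\delta)$ for small $\delta$.*

*Thus $\beta=1$ at every disorder for almost every small $J$. The constants depend on $N,J,W$.*

### B. Lower bound from an explicit conical intersection

Start with $N=4$ and $J=0$. Define the independent combinations

$$f_1=h_1+h_2-h_3-h_4,\quad f_2=h_1-h_2+h_3-h_4,\quad f_3=h_1-h_2-h_3+h_4 .$$

The states $x={\downarrow\uparrow\uparrow\downarrow}$ and $y={\uparrow\downarrow\downarrow\uparrow}$ have diagonal energies $-1\mp f_3$. Each is coupled to ${\uparrow\downarrow\uparrow\downarrow}$ and ${\downarrow\uparrow\downarrow\uparrow}$, of energies $-3\pm f_2$. These are coupled in turn to ${\uparrow\uparrow\downarrow\downarrow}$ and ${\downarrow\downarrow\uparrow\uparrow}$ respectively, of energies $1\pm f_1$. All hoppings equal 2. Therefore

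$$t=-4(g_++g_-),\qquad\frac1{g_\pm}=-3\pm f_2-E-\frac4{1\pm f_1-E},$$

and the diagonal entries of $\Sigma$ are $-1\mp f_3-E+t$.

At $f_2=0$ and $E=-1$,

$$\frac1{g_+}+\frac1{g_-}=-4-\frac{16}{4-f_1^2}.$$

This has a simple zero at $f_1=2\sqrt2$, where $1/g_\pm=\mp2\sqrt2$ and $D\ne0$. Taking also $f_3=0$, we obtain a zero of $\Sigma$ at which the map $(f_1,f_3,E)\mapsto\Sigma$ has nonzero Jacobian.

For $N>4$, choose a configuration $(\zeta_5,\dots,\zeta_N)$ with $k-2$ up spins, and put $h_i=-\lambda\zeta_i$ for $i\ge5$. The six states with this tail are separated in energy from all the others by at least $2\lambda-O(1)$.

Eliminate the other states, shift $E$ by a constant, and shift $h_4$ by $\zeta_5$. Near the zero just found, $\Sigma$ then differs from the four-spin expression by $O(1/\lambda)+O(\max|J_S|)$, and so do its first derivatives. By the inverse function theorem, a nondegenerate zero persists for large $\lambda$ and small $J$.

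Since the density of the fields is positive, $\int dE\,\mathbb P(\|\Sigma\|\le\delta/2)\ge c\delta^3$. Equation (8) proves part (a).

### C. Upper bound for almost all couplings

Temporarily take the $J_S$ to be independent standard Gaussians. Add also a Gaussian multiple of the identity, which changes no spacing. The products $\prod_{i\in S}\sigma_i^z$ over all subsets form a basis of the diagonal operators. The diagonal energies in the sector therefore have a nondegenerate Gaussian law.

The exchange graph of the sector is connected, so Theorem 1(a) gives

$$\mathbb E_J\sum_{j\ge1}\frac{4^j}{j^{M-1}}\,\mathcal N(2^{-j})\le C\sum_{j\ge1}\frac1{j^2}<\infty .$$

The sum on the left is finite for almost every $J$. Since $\mathcal N$ is increasing, this gives the bound of part (b) at a given $W$.

Remove the exceptional sets for all integer $W$. For $W\le W'$, the density of the fields is at most $(W'/W)^N$ times the density for $W'$. The bound thus holds for all $W$ simultaneously. ∎

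Only connectivity was used. The same upper bound holds, on the full Hilbert space, for Ising chains with fixed nonzero transverse fields such as that of [15].

### D. The Edwards–Anderson matrix

At fixed $N$ and $W\to\infty$, the eigenstates tend to product states, so $2q_{n,n+1}/q_{nn}\to0$ in probability. Theorem 2 shows that this ratio does not give the exponent at fixed size.

The correct identity follows from Eq. (12). Consider $N\ge3$ spins with nonzero transverse fields and a nondegenerate Gaussian diagonal, as in the quantum random energy model [17]. The graph is a hypercube, which has no cut by Section IV A. Hence $\mathcal N_I(\delta)\sim A\delta^2$, and

$$2\langle q_{n,n+1}\rangle=\langle q_{nn}\rangle-\langle\Gamma_{n,n+1}\rangle,\qquad \Gamma_{nm}=\frac1N\sum_i\langle\phi_n|\sigma_i^z|\phi_n\rangle\langle\phi_m|\sigma_i^z|\phi_m\rangle .$$

The overlap $\Gamma_{n,n+1}$ is the off-diagonal noise correlation that is neglected in [4]. With it in the denominator, the ratio equals one.

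## IV. Application to Anderson Localization models

### A. Boxes have no cut

Take a box of $\mathbb Z^d$ with $d\ge2$ and at least two sites along each side, other than the $2\times2$ square. Allow arbitrary nonzero real nearest-neighbour hoppings.

If there were a cut, its crossing edges would form a complete bipartite graph between nonempty sets $X_0\subset X$ and $X_0'\subset X'$. Neither set is a single site, since deleting one site does not disconnect the box. Two lattice sites have at most two common neighbours. The crossing edges are therefore exactly the four sides of a plaquette.

One of these sides belongs to a second plaquette. The other three sides of that plaquette are not crossing edges, yet they join $X$ to $X'$. This is a contradiction, so Theorem 1(c) applies.

### B. Amplitude in terms of the density correlation matrix

At a conical point, rotate the eigenbasis so that $a\cdot b=0$, and label its vectors 1 and 2. Then $|b|^2=Y_{12}$ and $4|a|^2=Y_{11}+Y_{22}-2Y_{12}$. Equation (4) becomes

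$$\boxed{\ \lim_{\delta\to0}\frac{\mathcal N_I(\delta)}{\delta^2}=\frac\pi2\int_{\mathcal C_I}\frac{p\,dS}{\sqrt{Y_{12}\,(Y_{11}+Y_{22}-2Y_{12})}}\ }\tag{13}$$

The two combinations whose ratio appears in Eq. (2) enter here through their product.

For $O=|x\rangle\langle x|$ one has $O_{nn}O_{n+1,n+1}=O_{n,n+1}^2$. Summing Eq. (12) over $x$ gives $\langle Y_{nn}\rangle=3\langle Y_{n,n+1}\rangle$. Thus, at every disorder and in every energy window,

$$\frac{2\langle Y_{n,n+1}\rangle}{\langle Y_{nn}\rangle-\langle Y_{n,n+1}\rangle}=1 .$$

For typical pairs, the same ratio tends to zero at strong disorder. The two statements differ because the eigenvector correlations depend on the spacing.

### C. Dependence on the system size

**Theorem 3.** *Let the graph be connected with degrees at most $z$, and let $0<T_{\min}\le|T_{xy}|\le T_{\max}$ on its edges. Let the $\varepsilon_x$ be independent, with densities at most $\rho_0/(1+\varepsilon^2)$. For bounded $I$, $0<\alpha<1$ and $\delta\le1$,*

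$$\mathcal N_I(\delta)\le C^{\,\rm diam}\,\delta^{1+\alpha},\tag{14}$$

*where* diam *is the diameter of the graph and $C$ depends only on $z,T_{\min},T_{\max},\rho_0,I,\alpha$.*

*Proof.* Integrate first over $\varepsilon_x,\varepsilon_y$, and then apply Markov's inequality:

$$\mathbb P(\|\Sigma\|\le\eta)\le(2\rho_0\eta)^2\,\eta^\alpha\,\mathbb E|t_{xy}|^{-\alpha}.$$

Lemma 5 of Appendix C bounds the last factor by $C^{\,\rm diam}$. Insert this in Eq. (7), and absorb the powers of $M$ using $M\le z^{{\rm diam}+1}$. ∎

For a box of side $L$, the prefactor is $e^{CL}$ at every disorder, including a critical one. Equation (14) then improves on Minami's bound $\mathcal N_I(\delta)\le CM^2\delta$ for $\delta<e^{-C'L}$. On bounded-degree graphs of logarithmic diameter, the prefactor is only a power of $M$.

### D. Optimality in the localized phase

Take unit hopping and independent Gaussian energies of large variance. The Aizenman–Molchanov bound [18] states that

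$$\mathbb E\,|(H_B-E)^{-1}(i,j)|^{1/2}\le Ce^{-c|i-j|},$$

uniformly in the finite set $B\subset\mathbb Z^d$ and in $E$.

Let $x,y$ be opposite corners of a large box, and apply this bound with $B=Z$. By Markov's inequality, with probability at least $1/2$ one has $|t|\le e^{-c'L}$ and $|c_x|,|c_y|\le C'$. Integrating over $\varepsilon_x,\varepsilon_y$ in Eq. (8) gives

$$\mathcal N_I(\delta)\ge c''\delta\qquad\text{for }4e^{-c'L}\le\delta\le\delta_0,$$

with $c'',\delta_0>0$ independent of $L$. The prefactor in Eq. (14) must therefore grow exponentially with $L$. This also reconciles $\beta=1$ at every finite size with the Poisson statistics at infinite size [10]: the repulsion sets in at spacings exponentially small in $L$.

## V. Conclusion

For finite systems with real hopping and diagonal disorder, the repulsion exponent depends only on the graph. It is infinite for a path and equal to one otherwise. The disorder and the eigenvector correlations control the amplitude, given by Eq. (13), and the range of spacings in which repulsion is seen, bounded by Eq. (14). The same exponent holds for the random-field Heisenberg chain after almost every small diagonal perturbation.

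Two questions remain open. For the Heisenberg chain with $J=0$ exactly, we have proved only $\beta\le1$, since the opposite bound uses generic couplings of all ranges. At a critical point, a fractional exponent in the infinite-size limit is not excluded, but it could arise only from a failure of the limits $\delta\to0$ and $L\to\infty$ to commute.

## Appendix A: Small values of multi-affine polynomials

Under $\nu$, write $V_i=\tan\theta_i$ with independent uniform angles. Then $\tilde R$ is linear in each pair $(\cos\theta_i,\sin\theta_i)$. Let $\|R\|$ be the largest modulus of a coefficient of $R$.

**Lemma 2.** *Let $R\ne0$ be multi-affine in $m\ge1$ variables. For $\eta\le1/2$ and $0<\alpha<1$,*

$$\nu(|\tilde R|\le\eta)\le C_R\,\eta\ln^{m-1}(1/\eta),\qquad\int|\tilde R|^{-\alpha}d\nu\le(1-\alpha)^{-m}\|R\|^{-\alpha}.$$

*Proof.* Write $R=R_0+V_1R_1$. Then $|\tilde R|=r\,|\cos(\theta_1-\theta_0)|$, where $r\ge\max(|\tilde R_0|,|\tilde R_1|)$, and $r,\theta_0$ do not depend on $\theta_1$. Given the other angles, the cosine factor has a fixed law, which stochastically dominates the uniform law on $[0,1]$.

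One of $R_0,R_1$ has norm $\|R\|$. By induction, $|\tilde R|$ stochastically dominates $\|R\|$ times a product of $m$ independent uniform variables. Both bounds hold for such a product. ∎

The next lemma plays the role, in real variables, of two known results. Irreducible multi-affine hypersurfaces have rational singularities [19], and rational singularities lead to bounded densities [20]. We give a direct proof, which also covers the behaviour at infinity.

**Lemma 3.** *Let $u$ be a nonzero vector of multi-affine polynomials in $m$ variables, without a common nonconstant factor. Suppose that each variable occurs in some component. Then $|\tilde u|^{-1-\kappa}$ is $\nu$-integrable for some $\kappa>0$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Write $u=u^{(0)}+V_1u^{(1)}$, where $u^{(1)}\ne0$. The longer vector $u'=(u^{(0)},u^{(1)})$ satisfies the hypotheses in $m-1$ variables. So $|\tilde u'|^{-1}\in L^{1+\kappa'}(\nu)$ for some $\kappa'>0$.

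The vectors $u^{(0)},u^{(1)}$ are not proportional over the rational functions. Otherwise $u^{(0)}=(R_0/R_1)u^{(1)}$ with $R_0,R_1$ coprime. Then $R_1$ would divide every component of $u^{(1)}$, and $R_0+V_1R_1$ would be a common factor of $u$.

Hence some $2\times2$ minor $\Delta$ of the matrix with columns $\tilde u^{(0)},\tilde u^{(1)}$ is a nonzero trigonometric polynomial. The singular values $\sigma_1\ge\sigma_2$ of this matrix satisfy

$$\sigma_1\sigma_2\ge|\Delta|,\qquad|\tilde u'|/\sqrt2\le\sigma_1\le C .$$

For a suitable $\theta_0$, one has $|\tilde u|\ge\frac12\left(\sigma_1|\cos(\theta_1-\theta_0)|+\sigma_2\right)$. For $0<\kappa<1$ it follows that

$$\int|\tilde u|^{-1-\kappa}d\theta_1\le C_\kappa\,\sigma_1^{-1}\sigma_2^{-\kappa}\le C'_\kappa\,|\tilde u'|^{-1}|\Delta|^{-\kappa}.$$

A nonzero real-analytic function on a torus has an integrable negative power. For small enough $\kappa$, Hölder's inequality makes the right side integrable. ∎

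## Appendix B: Irreducibility of the effective hopping

The link between cuts and rank-one blocks of the inverse matrix goes back to [16]. The mixed-derivative test for factorization is used in [21], where it is also shown that a cut makes the corresponding minors factorize.

**Lemma 4.** *Let $M\ge4$, and let $T$ be connected with no cut. Then every triple is linked, and every $Q_{xy}$ is irreducible over $\mathbb R$ and involves all the variables $V_Z$.*

*Proof.* Suppose that deleting a site $v$ disconnected the graph. Then $v$ together with a smallest remaining component would define a cut. So every triple is linked. Also $\partial_vQ_{xy}\not\equiv0$, because it is the same minor for the connected graph without $v$.

Work over the field of rational functions of $V$, with $G=(H-E)^{-1}$. We have $Q_{xy}=-G_{xy}\det(H-E)$, so every off-diagonal entry of $G$ is nonzero.

Suppose that $Q_{xy}$ is a product of two nonconstant polynomials. They involve disjoint sets of variables. Choose $V_u$ in one and $V_v$ in the other. Using $\partial_kG_{ij}=-G_{ik}G_{kj}$ and $\partial_u\ln|\det(H-E)|=G_{uu}$, we find

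$$0=G_{xy}^2\,\partial_u\partial_v\ln|Q_{xy}|=-(G_{xy}G_{uv}-G_{xv}G_{uy})(G_{xy}G_{uv}-G_{xu}G_{vy}).$$

One factor vanishes identically. So there are disjoint sets $X,X'$ of size two such that $G[X,X']$ has rank one.

Such sets can always be enlarged. Write $G[X,X']=\xi\,\xi'^{\mathsf T}$, and take a site $k\notin X\cup X'$. For $i,j\in X$ and $i',j'\in X'$, differentiate the vanishing minor $G_{ii'}G_{jj'}-G_{ij'}G_{ji'}$ with respect to $V_k$. This gives

$$(G_{ik}\xi_j-G_{jk}\xi_i)\,(G_{ki'}\xi'_{j'}-G_{kj'}\xi'_{i'})=0 .$$

As this holds for all indices, either $G[X,k]$ is proportional to $\xi$, or $G[k,X']$ is proportional to $\xi'$. In the first case add $k$ to $X'$, and in the second add it to $X$. The rank remains one.

We end with a partition of all the sites. For this partition,

$$(H_X-E)\,G[X,X']=-T[X,X']\,G[X',X'].$$

Both $H_X-E$ and $G[X',X']$ are invertible, the latter having determinant $\det(H_X-E)/\det(H-E)$. Hence $T[X,X']$ has rank one, which contradicts the absence of a cut. ∎

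## Appendix C: Negative moments of the effective hopping

**Lemma 5.** *Under the hypotheses of Theorem 3, for $E$ in a bounded set, $\mathbb E|t_{xy}|^{-\alpha}\le C^{\ell}$, where $\ell$ is the graph distance from $x$ to $y$.*

*Proof.* Let $\gamma$ be a shortest path from $x$ to $y$. Let $B$ be the sites of $Z$ within distance one of $\gamma$, let $B'$ be the sites at distance exactly two, and let $O=Z\setminus B$. Then $|B|+|B'|\le(\ell+1)(1+z^2)$. The density of each $V_i$ is at most a constant times the Cauchy density. Put $D_O=\det(H_O-E)$. Until the last step, tildes refer only to the variables $V_B$.

*Numerator.* Deleting $B\setminus\gamma$ disconnects $\gamma$ from $O$. As a polynomial in $V_B$, the ratio $Q/D_O$ therefore has a coefficient equal to $\pm T(\gamma)$. By Lemma 2, for almost every $V_O$,

$$\mathbb E_B\,|\tilde Q/D_O|^{-\alpha}\le C^\ell .\tag{15}$$

*Denominator.* Let $g$ be the $B'$-block of $(H_O-E)^{-1}$. Then

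$$D/D_O=\det\left(H_B-E-T_{BB'}\,g\,T_{B'B}\right).$$

Multiply row $i$ by $\cos\theta_i$. The term $H_B-E$ then has norm at most $1+\|T\|$, and $\|T\|\le zT_{\max}$. The $j$-th singular value of the other term is at most $\|T\|^2$ times that of $g$. Weyl's inequality for singular values gives, in terms of the eigenvalues $g_j$ of $g$,

$$|\tilde D/D_O|\le(1+\|T\|)^{2|B|}\prod_j(1+|g_j|)\le C^\ell\,|\det(1+\mathrm ig)| .\tag{16}$$

The right side does not depend on $V_B$. Since $t=\tilde Q/\tilde D$, Eqs. (15) and (16) give

$$\mathbb E|t|^{-\alpha}\le C^\ell\,\mathbb E|\det(1+\mathrm ig)|^\alpha .$$

*Outer layer.* By the Schur formula, $g^{-1}$ is $\operatorname{diag}(V_{B'})$ plus a real symmetric matrix independent of $V_{B'}$. So $R(V_{B'})=\det g^{-1}$ is multi-affine. Using $1+|V_j+\mathrm i|\le2(1+V_j^2)^{1/2}$, and with the tilde now referring to $V_{B'}$,

$$|\det(1+\mathrm ig)|=\frac{|R(V_{B'}+\mathrm i)|}{|R(V_{B'})|}\le\frac{2^{|B'|}\,\|R\|}{|\tilde R|}.$$

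Average the power $\alpha$ of this bound over $V_{B'}$ with Lemma 2. The factor $\|R\|$ cancels, and the result is at most $C^\ell$. ∎
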